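\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\K{\mathcal{K}}
\newcommand\Pac{\mathcal{P}^{ac}_2}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\argmin}{argmin}

\title{A short existence proof for nonlinear diffusions\\ with nonlocal, nonpotential drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Carlier and Laborde for nonlinear diffusion equations whose drift depends on the density and need not be a gradient. The whole drift is put into the transport cost of a Jordan--Kinderlehrer--Otto step, and the energy estimate comes from comparison with the plan that moves nothing. No Helmholtz decomposition, DiPerna--Lions flow or Aubin--Lions theorem is used. The argument works on any open set and requires no differentiability of the drift.
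\end{abstract}

\medskip

\textbf{MS Classification:} 35K55, 35K65, 49Q22.

\section{Introduction}\label{sec-intro}

Since the work of Jordan, Kinderlehrer and Otto \cite{JKO}, a standard way to solve
\[\partial_t\rho-\Delta P(\rho)-\dive(\rho\nabla V)=0,\qquad P(s):=sF'(s)-F(s),\]
has been to minimize, at each time step, the energy $\int (F(\rho)+V\rho)$ penalized by the squared Wasserstein distance to the previous density. This is the JKO scheme, see \cite{A,AGS}. When $\nabla V$ is replaced by a general field $U[\rho]$, the problem becomes
\begin{equation}\label{pde}
\begin{gathered}
\partial_t\rho-\Delta P(\rho)-\dive(\rho U[\rho])=0\quad\text{in }(0,+\infty)\times\Omega,\\
(\nabla P(\rho)+\rho U[\rho])\cdot\nu=0\ \text{ on }\partial\Omega,\qquad \rho_{|t=0}=\rho_0,
\end{gathered}
\end{equation}
and there is no longer a potential to include in the energy. Carlier and Laborde \cite[Theorem 3.1]{CL} nevertheless proved that \eqref{pde} has a weak solution on any smooth domain, bounded or not. They split $U[\rho]$ into a divergence-free part, whose DiPerna--Lions flow preserves $\F(\rho):=\int F(\rho)$, and the gradient of a semiconvex potential, which enters a JKO step. They then pass to the limit in three interpolations, using the compactness theorem of Rossi and Savar\'e \cite{RS} and a higher integrability estimate for the pressure. We know of no other proof in this generality. Related results cover Lipschitz drifts on the torus \cite{CL2}, linear diffusion with a possibly degenerate matrix \cite{ADR2}, porous medium equations with a prescribed drift \cite{HKK}, and gradient drifts \cite{CGW}.

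\medskip

Our aim is to give a simpler proof of this theorem, based on the scheme
\begin{equation}\label{scheme}
\rho_h^{k+1}\in\argmin_{\rho}\Big\{\frac1{2h}W_2^2\big((\id-hU[\rho_h^k])_\#\rho_h^k,\,\rho\big)+\F(\rho)\Big\}.
\end{equation}
The transported measure in \eqref{scheme} may be singular and may leave $\Omega$. This is harmless, because we never evaluate its energy: we use $\rho_h^k$ itself as a competitor, at the price $\frac h2\int|U[\rho_h^k]|^2\rho_h^k$. There is then no reason to decompose the drift or to construct a flow. We work with transport plans and with a single interpolation, and need neither Brenier's theorem nor the Benamou--Brenier formula. The pressure is handled by Rellich's theorem at each fixed time and dominated convergence.

When $\Omega$ is unbounded, one more point needs care. The drift is only continuous with respect to $W_2$, as for $U[\rho]=\sin\big((\int|x|^2\rho)^{1/2}\big)e_1$, and bounded second moments do not give compactness for $W_2$. This point is not addressed where Ascoli's theorem is applied in \cite[Section 5.1]{CL}. We settle it in paragraph \ref{sec-tails}, which can be skipped if $\Omega$ is bounded.

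The scheme \eqref{scheme} is not new. With a density constraint in place of $\F$, it is the prediction-correction scheme of Maury, Roudneff-Chupin, Santambrogio and Venel \cite{MRSV}, where the previous density is also the natural competitor. M\'esz\'aros and Santambrogio discuss a diffusive version, and its difficulties, in \cite[Section 5, variant 3]{MS}. For gradient drifts it is the forward-backward algorithm of \cite{W,SKL}. Transport costs containing a prescribed Lipschitz drift are used by Adams, Duong and dos Reis \cite{ADR}; see also \cite{FGY} for Lagrangian costs. The two variations that we perform come from \cite{JKO} and from Otto's proof of the maximum principle, as presented by Agueh \cite{A}. Other estimates based on pointwise optimality conditions can be found in \cite{DMS,JKT}. Our compactness argument is an elementary instance of the mechanism behind Aubin--Lions lemmas \cite{RS,HH}.

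\medskip

Section \ref{sec-prel} lists the textbook facts on which we rely. The theorem and the scheme are presented in section \ref{sec-assump}. The discrete estimates occupy section \ref{sec-estimates}, and the limit $h\to0$ is taken in section \ref{sec-proof}. Section \ref{sec-concl} is a remark on systems.

\section{Preliminaries}\label{sec-prel}

\subsection{Wasserstein space}

Let $\mathcal P_2(\R^n)$ be the set of probability measures with $M(\mu):=\int|x|^2d\mu<+\infty$. We write $\Pac(\Omega)$ for those which are absolutely continuous and concentrated on $\Omega$, and identify them with their densities. With $\Pi(\mu,\rho)$ the set of plans (probability measures on $\R^n\times\R^n$) with marginals $\mu$ and $\rho$, set
\[W_2^2(\mu,\rho):=\min_{\gamma\in\Pi(\mu,\rho)}\int|y-x|^2d\gamma(x,y).\]
The distance $W_2$ is lower semicontinuous for narrow convergence. Moreover, $W_2(\mu_j,\mu)\to0$ if and only if
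\begin{equation}\label{critW}
\mu_j\to\mu\text{ narrowly}\qquad\text{and}\qquad\lim_{R\to\infty}\sup_j\int_{|x|>R}|x|^2d\mu_j=0,
\end{equation}
see \cite[Section 7.1]{AGS}. For a Borel map $S\in L^2(\mu;\R^n)$ we have
\begin{equation}\label{glue}
W_2^2(S_\#\mu,\rho)=\min_{\gamma\in\Pi(\mu,\rho)}\int|y-S(x)|^2d\gamma(x,y).
\end{equation}
Indeed, $(x,y)\mapsto(S(x),y)$ sends $\Pi(\mu,\rho)$ into $\Pi(S_\#\mu,\rho)$, and any element $S_\#\mu(dz)\,\pi_z(dy)$ of the latter set is the image of $\mu(dx)\,\pi_{S(x)}(dy)$.

\subsection{Compactness in $L^1$}

Let $D$ be an open subset of a Euclidean space. We call a bounded family in $L^1(D)$ \emph{equi-integrable} if, uniformly over the family, $\int_A|f|\to0$ as $|A|\to0$ and $\int_{|z|>R}|f|\to0$ as $R\to\infty$. By the Dunford--Pettis theorem, every sequence in such a family has a weakly convergent subsequence. We also use Rellich's theorem: for a ball $B$, the embedding of $W^{1,1}(B)$ into $L^1(B)$ is compact. Both results are in \cite{Br}.

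\section{Assumptions and main result}\label{sec-assump}

Let $\Omega$ be a nonempty open subset of $\R^n$. Integrals in space are taken over $\Omega$, or over the indicated part of it.

\medskip

\textbf{Assumptions on the drift $U$.} For each $\rho\in\Pac(\Omega)$, $U[\rho]:\Omega\to\R^n$ is a Borel field, and for all $\rho,\mu\in\Pac(\Omega)$,
\begin{align}
\int|U[\rho]|^2\rho&\le C(1+M(\rho)),\label{U1}\\
\int|U[\rho]-U[\mu]|^2\rho&\le CW_2^2(\rho,\mu).\label{U2}
\end{align}

\textbf{Assumptions on the energy $F$ and the pressure $P$.} The function $F:[0,+\infty)\to\R$ is continuous, strictly convex and $C^2$ on $(0,+\infty)$, with $F(0)=0$ and $F(s)/s\to+\infty$ as $s\to+\infty$. The pressure $P(s):=sF'(s)-F(s)$ and the energy $\F(\rho):=\int F(\rho)$ satisfy, for some $\alpha\in(0,1)$,
\begin{align}
P(s)&\le C(s+|F(s)|)&&\text{for all }s>0,\label{F1}\\
\F(\rho)&\ge-C(1+M(\rho))^\alpha&&\text{for all }\rho\in\Pac(\Omega).\label{F2}
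\end{align}
We set $P(0):=0$ and $F'(0):=F'(0^+)\in[-\infty,+\infty)$. By strict convexity, $P$ is strictly increasing and $P(s)\ge F'(s)-F(1)$. Together with \eqref{F1} and superlinearity, this shows that $P$ is a homeomorphism of $[0,+\infty)$.

\begin{thm}\label{main}
Let $\rho_0\in\Pac(\Omega)$ satisfy $\F(\rho_0)<+\infty$. There is a $W_2$-continuous curve $\rho:[0,+\infty)\to\Pac(\Omega)$ such that $P(\rho)\in L^1((0,T);W^{1,1}(\Omega))$ for every $T>0$ and
\begin{equation}\label{weak}
\int_0^\infty\!\!\int\Big(\rho\,\partial_t\phi-\big(\nabla P(\rho)+\rho U[\rho]\big)\cdot\nabla\phi\Big)dx\,dt=-\int\phi(0,\cdot)\rho_0
\end{equation}
for every $\phi\in C_c^\infty([0,+\infty)\times\R^n)$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.1]{CL}. There, $U=\nabla V-W$, where $\int|\nabla V[\rho]|^2\rho\le C$, $|W[\rho](x)|\le C(1+|x|)$, and both $\nabla V$ and $W$ satisfy \eqref{U2}. Hence \eqref{U1} and \eqref{U2} hold. The other hypotheses of \cite{CL} on $V$, $W$ and $\partial\Omega$ are not needed. The hypotheses on $F$ are the same, except that the absolute value in \eqref{F1} makes ours weaker (it is needed for $F(s)=s\log s$). Weak solutions are defined in \cite{CL} by \eqref{weak}, with $\nabla P(\rho)$ only required to be a measure.
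\end{rem}

We first record three consequences of the assumptions. For $L>0$, let
\[\K_L:=\{\rho\in\Pac(\Omega):\ M(\rho)\le L,\ \F(\rho)\le L\}.\]

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item[(i)] For every $\mu\in\Pac(\Omega)$, $|U[\mu](x)|^2\le C(1+|x|^2+M(\mu))$ for a.e. $x\in\Omega$.
\item[(ii)] The quantity $\omega_L(R):=\sup\big\{\int_{|x|>R}F(\rho)_-:\rho\in\Pac(\Omega),\ M(\rho)\le L\big\}$ tends to $0$ as $R\to\infty$.
\item[(iii)] The set $\K_L$ is equi-integrable and weakly sequentially compact in $L^1(\Omega)$. On this set, $\int(|F(\rho)|+P(\rho))$ is bounded and $\F$ is weakly sequentially lower semicontinuous.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{U1} and \eqref{U2}, $\int|U[\mu]|^2\rho\le C(1+M(\rho)+M(\mu))$. Take $\rho$ uniform on a ball shrinking to $x$ and apply Lebesgue's differentiation theorem.

(ii) Suppose not, and fix a ball $B\subset\Omega$. Going further and further out, we find $\delta>0$, densities $\mu_j$ with $M(\mu_j)\le L$, and disjoint bounded sets $A_j\subset\Omega\setminus B$ such that $\int_{A_j}F(\mu_j)\le-\delta$ and, by Chebyshev's inequality, $\int_{A_j}\mu_j\le2^{-j}$. Consider the probability density which equals $\mu_j$ on $A_j$ for $1\le j\le m$, is constant on $B$ and vanishes elsewhere. It satisfies $M\le C+mL$ and $\F\le C-m\delta$, which contradicts \eqref{F2} for large $m$.

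(iii) As $F$ is bounded below, (ii) bounds $\int F(\rho)_-$ on $\K_L$, hence also $\int|F(\rho)|$ and, by \eqref{F1}, $\int P(\rho)$. Superlinearity and the moment bound give equi-integrability. If $\rho_j\in\K_L$ converges weakly to $\rho$, then $\rho$ is a probability density with $M(\rho)\le L$. The functional $\rho\mapsto\int_{|x|\le R}F(\rho)$ is convex and, by Fatou's lemma, lower semicontinuous in $L^1$, so it is weakly lower semicontinuous. Thus $\int_{|x|\le R}F(\rho)\le\liminf_j\F(\rho_j)+\omega_L(R)$, and we let $R\to\infty$.
\end{proof}

\textbf{The scheme.} Let $0<h\le1/8$ and $\rho_h^0:=\rho_0$. Define $\rho_h^{k+1}$ by \eqref{scheme}, the minimum being taken over $\Pac(\Omega)$. By \eqref{F2} and the inequality $W_2^2(\mu,\rho)\ge\frac12M(\rho)-M(\mu)$, a minimizing sequence stays in some $\K_L$, so a minimizer exists by Lemma \ref{lem-basic}(iii). We interpolate by
\[\rho_h(t):=\rho_h^k\qquad\text{for }t\in((k-1)h,kh],\ k\ge0.\]
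From now on we usually drop the index $h$ from discrete quantities, and we set
\[U^k:=U[\rho^k],\qquad c^k(x,y):=\frac{|y-x|^2}{2h}+U^k(x)\cdot(y-x).\]
Apply \eqref{glue} with $S=\id-hU^k$ and expand the square. This gives a plan $\gamma^k\in\Pi(\rho^k,\rho^{k+1})$ such that
\begin{equation}\label{min}
\int c^kd\gamma^k+\F(\rho^{k+1})\le\int c^kd\gamma+\F(\mu)\qquad\text{for all }\mu\in\Pac(\Omega),\ \gamma\in\Pi(\rho^k,\mu).
\end{equation}
This is the only property of the scheme that we use. Note that $c^k(x,x)=0$.

\section{Estimates}\label{sec-estimates}

Fix $T>0$ and let $N:=\lceil T/h\rceil$. Constants may depend on $T$ and on the data, but not on $h$ or $k$.

\subsection{Basic a priori estimates}

\begin{prop}\label{prop-energy}
There are constants $L$ and $C$ such that $\rho^k\in\K_L$ for $0\le k\le N$, and
\begin{equation}\label{diss}
h\sum_{k=0}^{N-1}D^k\le C,\qquad\text{where }D^k:=\int\Big(\frac{|y-x|^2}{h^2}+|U^k(x)|^2\Big)d\gamma^k.
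\end{equation}
\end{prop}

\begin{proof}
We have $|y|^2-|x|^2-c^k(x,y)=(1-\frac1{2h})|y-x|^2+(2x-U^k(x))\cdot(y-x)$. Since $1\le\frac1{8h}$, Young's inequality gives
\begin{equation}\label{young}
|y|^2+\frac{|y-x|^2}{4h}\le|x|^2+c^k(x,y)+2h|2x-U^k(x)|^2.
\end{equation}
Choosing $\mu=\rho^k$ and $\gamma=(\id,\id)_\#\rho^k$ in \eqref{min}, we get
\[\int c^kd\gamma^k+\F(\rho^{k+1})\le\F(\rho^k).\]
By \eqref{F2}, there is a constant $C_0$ such that $\E:=\F+M+C_0\ge\frac12(1+M)$. Integrating \eqref{young} against $\gamma^k$ and using \eqref{U1}, we therefore obtain
\[\E(\rho^{k+1})+\frac1{4h}\int|y-x|^2d\gamma^k\le(1+Ch)\E(\rho^k).\]
Hence $\E(\rho^k)\le e^{Ckh}\E(\rho_0)$, which gives the first claim. Summing over $k$ and using \eqref{U1} again gives \eqref{diss}.
\end{proof}

Since $W_2(\rho^k,\rho^{k+1})\le h\sqrt{D^k}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{holder}
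W_2(\rho_h(t),\rho_h(s))\le C\sqrt{|t-s|+h}\qquad\text{for }s,t\in(-h,T].
\end{equation}

\subsection{Discrete Euler--Lagrange equation}

\begin{prop}\label{prop-EL}
Let $k<N$ and $v^k(x,y):=\frac{y-x}h+U^k(x)$. Then $P(\rho^{k+1})\in W^{1,1}(\Omega)$ and, for every bounded Borel field $\xi$,
\begin{equation}\label{EL}
\int\nabla P(\rho^{k+1})\cdot\xi=-\int v^k(x,y)\cdot\xi(y)\,d\gamma^k.
\end{equation}
Moreover, for every Borel set $A\subset(0,T)\times\Omega$,
\begin{equation}\label{grad}
\iint_A|\nabla P(\rho_h)|\le C\Big(\iint_A\rho_h\Big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
First let $\xi\in C_c^\infty(\Omega;\R^n)$. For small $|\tau|$, $\Phi_\tau:=\id+\tau\xi$ is a diffeomorphism of $\Omega$ with Jacobian $J_\tau\ge1/2$. Testing \eqref{min} with the image of $\gamma^k$ under $(x,y)\mapsto(x,\Phi_\tau(y))$ shows that
\[\tau\mapsto\int c^k(x,\Phi_\tau(y))\,d\gamma^k+\int J_\tau F(\rho^{k+1}/J_\tau)\]
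is minimal at $\tau=0$. The derivative of the last integrand is $-P(\rho^{k+1}/J_\tau)\partial_\tau J_\tau$. It vanishes outside the support of $\xi$ and is dominated by $CP(2\rho^{k+1})$. For large $s$, \eqref{F1} gives $sF'(s)\le CF(s)$, whence $F(2s)\le2^CF(s)$. Thus $P(2s)\le C(1+|F(s)|)$ for all $s$, and we may differentiate under the integral sign to find
\[\int v^k(x,y)\cdot\xi(y)\,d\gamma^k=\int P(\rho^{k+1})\dive\xi.\]
So the distributional gradient of $P(\rho^{k+1})\in L^1(\Omega)$ is the second marginal of $-v^k\gamma^k$. This is a finite measure, absolutely continuous with respect to $\rho^{k+1}$, hence an $L^1$ field. This proves the first assertion.

For a Borel set $A'\subset\Omega$, \eqref{EL} gives $\int_{A'}|\nabla P(\rho^{k+1})|\le(2D^k\int_{A'}\rho^{k+1})^{1/2}$. Apply this to the time slices of $A$ and integrate in time: \eqref{grad} follows from the Cauchy--Schwarz inequality and \eqref{diss}.
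\end{proof}

\begin{prop}\label{prop-discrete}
For every $\phi\in C_c^\infty([0,T)\times\R^n)$,
\begin{equation}\label{discrete}
\int_0^T\!\!\int\Big(\rho_h\partial_t\phi-\big(\nabla P(\rho_h)+\rho_h(t-h)U[\rho_h(t-h)]\big)\cdot\nabla\phi\Big)dx\,dt=-\int\phi(0,\cdot)\rho_0+O(h).
\end{equation}
\end{prop}

\begin{proof}
Let $t\in(kh,(k+1)h]$. Since $y-x=hv^k-hU^k(x)$ and $\nabla\phi$ is Lipschitz in time and space,
\[\phi(kh,y)-\phi(kh,x)=hv^k\cdot\nabla\phi(t,y)-hU^k(x)\cdot\nabla\phi(t,x)+O\big(h^2+|y-x|^2+h^2|U^k(x)|^2\big).\]
Integrate against $\gamma^k$, use \eqref{EL} and average over $t$:
\[\int\phi(kh,\cdot)(\rho^{k+1}-\rho^k)=-\int_{kh}^{(k+1)h}\!\!\int\big(\nabla P(\rho^{k+1})+\rho^kU^k\big)\cdot\nabla\phi+O\big(h^2(1+D^k)\big).\]
Now sum over $k<N$. The left-hand sides add up to $-\int\phi(0,\cdot)\rho_0-\int_0^T\!\int\rho_h\partial_t\phi$, and the errors to $O(h)$ by \eqref{diss}.
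\end{proof}

\subsection{Tails of the second moments}\label{sec-tails}

This paragraph is only needed when $\Omega$ is unbounded. We localize the proof of Proposition \ref{prop-energy}, by leaving only part of the mass at rest.

\begin{lem}\label{lem-rest}
Let $k<N$ and $p:=F'(\rho^{k+1})$. Then $p(y)+c^k(x,y)\le p(x)$ for $\gamma^k$-a.e. $(x,y)$.
\end{lem}

\begin{proof}
Otherwise the inequality fails on a set $A$ with $\gamma^k(A)>0$. Shrinking $A$, we may assume that $|x|$, $|y|$, $\rho^k(x)$, $\rho^{k+1}(x)$, $\rho^{k+1}(y)$ and $1/\rho^{k+1}(y)$ are bounded on it. Let $a\le\rho^k$ and $b\le\rho^{k+1}$ be the marginals of $\gamma^k|_A$. For $0<\tau\le1$, test \eqref{min} with $\gamma^k-\tau\gamma^k|_A+\tau(\id,\id)_\#a$ to get
\[\int_Ac^kd\gamma^k\le\int\frac{F(\rho^{k+1}+\tau(a-b))-F(\rho^{k+1})}\tau.\]
By the choice of $A$, the function $pb$ and the integrand for $\tau=1$ are bounded with bounded support. By convexity, the integrand decreases to $p(a-b)$ as $\tau\downarrow0$ (read as $0$ where $a=b$). Monotone convergence gives $\int_Ac^kd\gamma^k\le\int_A(p(x)-p(y))\,d\gamma^k$, a contradiction.
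\end{proof}

\begin{prop}\label{prop-tails}
Let $d_R(t):=\sup\big\{\int_{|x|>R}|x|^2\rho_h^k:\ 0<h\le1/8,\ kh\le t\big\}$. Then $d_R(T)\to0$ as $R\to\infty$.
\end{prop}

\begin{proof}
On $[0,T]$, $d_R(t)$ is bounded by $L$, nondecreasing in $t$ and nonincreasing in $R$. Let $d(t)$ be its limit as $R\to\infty$. For $\lambda>0$, consider the following truncation of $\F+M$:
\[\G_\lambda(\rho):=\int\!\!\int_0^{\rho(x)}\big(F'(s)+|x|^2-\lambda\big)_+ds\,dx.\]
It satisfies
\begin{equation}\label{Gbounds}
\int_{|x|^2>2\lambda}\Big(F(\rho)+\frac{|x|^2}2\rho\Big)\le\G_\lambda(\rho)\le\int\big(F'(\rho)+|x|^2-\lambda\big)_+\rho.
\end{equation}
For each $\rho\in\K_L$, the function $\rho F'(\rho)=P(\rho)+F(\rho)$ is integrable, so the right-hand side is finite and tends to $0$ as $\lambda\to\infty$.

Let $k<N$, $p:=F'(\rho^{k+1})$ and $q(x):=(p(x)+|x|^2-\lambda)_+$. The integrand of $\G_\lambda$ is convex in $\rho$, so
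\[\G_\lambda(\rho^{k+1})-\G_\lambda(\rho^k)\le\int q\,(\rho^{k+1}-\rho^k)=\int(q(y)-q(x))\,d\gamma^k.\]
By Lemma \ref{lem-rest}, \eqref{young} and Lemma \ref{lem-basic}(i), there is a constant $C_1$ such that, $\gamma^k$-a.e.,
\[p(y)+|y|^2\le p(x)+|x|^2+C_1h(1+|x|^2).\]
Hence $q(y)-q(x)\le C_1h(1+|x|^2)$. Moreover, given $R\ge1$, we have $q(y)=0$ unless $|x|>R$ or $x$ belongs to $Z:=\{p>\lambda-(1+C_1)R^2\}$. Therefore
\begin{equation}\label{Gstep}
\G_\lambda(\rho^{k+1})-\G_\lambda(\rho^k)\le2C_1h\Big(d_R(kh)+R^2\int_Z\rho^k\Big).
\end{equation}
As soon as $\lambda-(1+C_1)R^2\ge F'(m)$, we have $\rho^{k+1}>m$ on $Z$, so that $|Z|\le1/m$. Since $\K_L$ is equi-integrable, $\int_Z\rho^k\to0$ as $\lambda\to\infty$ with $R$ fixed, uniformly in $h$ and $k$. Summing \eqref{Gstep} and using \eqref{Gbounds}, we obtain, for $t\le T$,
\[\frac12d_{\sqrt{2\lambda}}(t)\le\omega_L(\sqrt{2\lambda})+\G_\lambda(\rho_0)+2C_1\int_0^td_R(s)\,ds+o(1)\qquad\text{as }\lambda\to\infty.\]
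Letting $\lambda\to\infty$ and then $R\to\infty$ gives $d(t)\le4C_1\int_0^td(s)\,ds$. By Gronwall's lemma, $d=0$ on $[0,T]$.
\end{proof}

\section{Convergence and proof of Theorem \ref{main}}\label{sec-proof}

\subsection{Convergence of the densities and of the pressures}

Fix $t\ge0$. By Proposition \ref{prop-energy} and Lemma \ref{lem-basic}(iii), every sequence $\rho_h(t)$ has a subsequence that converges weakly in $L^1(\Omega)$. By Proposition \ref{prop-tails} (with $T=t+1$) and \eqref{critW}, this subsequence also converges for $W_2$. A diagonal extraction gives one sequence $h\to0$, fixed from now on, that works for all rational $t$. By \eqref{holder}, $\rho_h(t)$ is then a Cauchy sequence for every $t\ge0$, so it has only one cluster point $\rho(t)$. Using \eqref{holder} again, we get, for every $t>0$,
\begin{equation}\label{conv}
\rho_h(t)\to\rho(t)\quad\text{and}\quad\rho_h(t-h)\to\rho(t),\qquad\text{for $W_2$ and weakly in }L^1(\Omega).
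\end{equation}
On each interval $[0,T]$, the curve $\rho$ takes values in $\K_L$ and is $\frac12$-H\"older for $W_2$. In particular it is weakly continuous, hence measurable, with values in $L^1(\Omega)$.

\begin{prop}\label{prop-pressure}
For every $T>0$, $P(\rho)\in L^1((0,T);W^{1,1}(\Omega))$, and $\nabla P(\rho_h)$ converges to $\nabla P(\rho)$ weakly in $L^1((0,T)\times\Omega)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-basic}(iii), $P(\rho_h(t))$ and $P(\rho(t))$ are bounded in $L^1(\Omega)$, uniformly in $h$ and $t\le T$. Fix a ball $B\subset\Omega$ and set
\[f_h(t):=\|P(\rho_h(t))-P(\rho(t))\|_{L^1(B)},\qquad g_h(t):=\|\nabla P(\rho_h(t))\|_{L^1(\Omega)}.\]
Then $f_h\le C$, and $\int_0^Tg_h\le C$ by \eqref{grad}.

Fix $t$, and consider any subsequence along which $g_h(t)$ is bounded. By Rellich's theorem, along a further subsequence, $P(\rho_h(t))$ converges to some $Q$ in $L^1(B)$ and a.e. Then $\rho_h(t)\to P^{-1}(Q)$ a.e. in $B$. By Egorov's theorem this limit agrees with the weak limit $\rho(t)$, so $Q=P(\rho(t))$. This shows that, for every $m>0$, $f_h\mathbf 1_{\{g_h\le m\}}\to0$ pointwise on $(0,T)$. Dominated convergence and Chebyshev's inequality now give
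\[\limsup_{h\to0}\int_0^Tf_h\le C\sup_h|\{g_h>m\}|\le\frac Cm.\]
As $m$ is arbitrary, $P(\rho_h)\to P(\rho)$ in $L^1((0,T)\times B)$. Hence $\nabla P(\rho_h)\to\nabla P(\rho)$ in the sense of distributions on $(0,T)\times\Omega$. Finally, the $\rho_h$ take values in $\K_L$, so they are equi-integrable on $(0,T)\times\Omega$. By \eqref{grad}, so are the $\nabla P(\rho_h)$, and the Dunford--Pettis theorem concludes the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Given $\phi$, choose $T$ such that $\phi\in C_c^\infty([0,T)\times\R^n)$, and let $h\to0$ in \eqref{discrete}. The term in $\partial_t\phi$ converges by \eqref{conv} and dominated convergence. The pressure term converges by Proposition \ref{prop-pressure}. For the drift term, fix $t>0$ and write $\mu_h:=\rho_h(t-h)$, $\mu:=\rho(t)$ and $\xi:=\nabla\phi(t,\cdot)$. By \eqref{U2},
\[\Big|\int\big(\mu_hU[\mu_h]-\mu U[\mu]\big)\cdot\xi\Big|\le C\|\xi\|_\infty W_2(\mu_h,\mu)+\Big|\int(\mu_h-\mu)\,U[\mu]\cdot\xi\Big|.\]
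Both terms on the right tend to $0$ by \eqref{conv}, since $U[\mu]\cdot\xi\in L^\infty(\Omega)$ by Lemma \ref{lem-basic}(i). The left-hand side is bounded uniformly in $t$ and $h$ by \eqref{U1}, so dominated convergence applies. This gives \eqref{weak} and proves the theorem. \qed

\section{On extension to systems}\label{sec-concl}

As in \cite[Section 6]{CL}, one may consider several species $\rho=(\rho_1,\dots,\rho_l)$ coupled through their drifts:
\[\partial_t\rho_i-\Delta P_i(\rho_i)-\dive(\rho_iU_i[\rho])=0,\qquad i=1,\dots,l.\]
Suppose that each energy and each initial density is as in section \ref{sec-assump}, and that
\[\int|U_i[\rho]|^2\rho_i\le C\Big(1+\sum_jM(\rho_j)\Big),\qquad\int|U_i[\rho]-U_i[\mu]|^2\rho_i\le C\sum_jW_2^2(\rho_j,\mu_j).\]
A time step then consists of $l$ independent problems of the form \eqref{scheme}. Lemma \ref{lem-basic}(i) holds for $U_i$ with $\sum_jM(\mu_j)$ in place of $M(\mu)$, as one sees by varying only the $i$-th density. In Proposition \ref{prop-energy}, one adds the $l$ energy inequalities before iterating. The remaining arguments apply to each species in turn and give a weak solution of the system.

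\begin{thebibliography}{99}

\bibitem{ADR} D. Adams, M. H. Duong and G. dos Reis, {\it Entropic regularisation of non-gradient systems}, SIAM J. Math. Anal. \textbf{54} (2022); arXiv:2104.04372.

\bibitem{ADR2} D. Adams, M. H. Duong and G. dos Reis, {\it Operator-splitting schemes for degenerate, non-local, conservative-dissipative systems}, Discrete Contin. Dyn. Syst. \textbf{42} (2022); arXiv:2105.11146.

\bibitem{A} M. Agueh, {\it Existence of solutions to degenerate parabolic equations via the Monge--Kantorovich theory}, Adv. Differential Equations \textbf{10}, 309--360 (2005).

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, {\it Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.

\bibitem{Br} H. Brezis, {\it Functional analysis, Sobolev spaces and partial differential equations}, Springer, 2011.

\bibitem{CL} G. Carlier and M. Laborde, {\it A splitting method for nonlinear diffusions with nonlocal, nonpotential drifts}, Nonlinear Anal. \textbf{150}, 1--18 (2017). Our comments and numbering refer to the June 2016 version, arXiv:1606.04793.

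\bibitem{CL2} G. Carlier and M. Laborde, {\it On systems of continuity equations with nonlinear diffusion and nonlocal drifts}, arXiv:1505.01304 (2015).

\bibitem{CGW} I. Chlebicka, D. G\'omez-Castro and W. Wichrowski, {\it Existence of weak solutions to aggregation-diffusion equations under general assumptions on the potentials}, arXiv:2612.39143 (2026).

\bibitem{DMS} S. Di Marino and F. Santambrogio, {\it JKO estimates in linear and non-linear Fokker--Planck equations, and Keller--Segel: $L^p$ and Sobolev bounds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{39}, 1485--1517 (2022).

\bibitem{FGY} A. Figalli, W. Gangbo and T. Yolcu, {\it A variational method for a class of parabolic PDEs}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{10}, 207--252 (2011).

\bibitem{HH} H. Hanche-Olsen and H. Holden, {\it The Aubin--Lions--Dubinski\u{\i} theorems on compactness in Bochner spaces}, arXiv:2402.07308 (2024).

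\bibitem{HKK} S. Hwang, K. Kang and H. K. Kim, {\it Existence of weak solutions for porous medium equation with a divergence type of drift term}, arXiv:2111.04278 (2021).

\bibitem{JKT} M. Jacobs, I. Kim and J. Tong, {\it The $L^1$-contraction principle in optimal transport}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23}, 1871--1919 (2022).

\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, {\it The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. \textbf{29}, 1--17 (1998).

\bibitem{MRSV} B. Maury, A. Roudneff-Chupin, F. Santambrogio and J. Venel, {\it Handling congestion in crowd motion modeling}, Netw. Heterog. Media \textbf{6}, 485--519 (2011).

\bibitem{MS} A. R. M\'esz\'aros and F. Santambrogio, {\it Advection-diffusion equations with density constraints}, Anal. PDE \textbf{9}, 615--644 (2016); arXiv:1503.02311.

\bibitem{RS} R. Rossi and G. Savar\'e, {\it Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2}, 395--431 (2003).

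\bibitem{SKL} A. Salim, A. Korba and G. Luise, {\it The Wasserstein proximal gradient algorithm}, Advances in Neural Information Processing Systems \textbf{33} (2020); arXiv:2002.03035.

\bibitem{W} A. Wibisono, {\it Sampling as optimization in the space of measures: the Langevin dynamics as a composite optimization problem}, Proceedings of the 31st Conference on Learning Theory (2018).

\end{thebibliography}

\end{document}
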